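\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\s}{\mathrm{s}}

\title{On the number of coloured triangulations in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapuy and Perarnau introduced an exponent $\alpha_d$ that measures the superexponential growth $n^{\alpha_d n}$ of the number of coloured triangulations of orientable $d$-manifolds with $n$ simplices. They proved that $\frac1{2d}\le\alpha_d=O(d)$ and conjectured that $\alpha_d$ tends to zero.

We prove the conjecture for coloured triangulations that are simplicial complexes, and we find the rate of decay: their exponent lies between $\frac15\,2^{-d}$ and $\frac32(d+1)\,2^{-d}$ for every $d\ge3$.

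For arbitrary coloured triangulations, we show that $\alpha_d=\frac1{2d}$ unless the exponent of $(d+1)$-spheres exceeds $\frac1{4d}$. It follows that the full conjecture is equivalent to the formula $\alpha_d=\frac1{2d}$ for all $d\geq 3$, and also to the weak form of Gromov's question, which asks if each sphere has $n^{o(n)}$ triangulations. These equivalent statements remain open.
\end{abstract}

\section{Introduction and main results}

Does the $d$-sphere have at most exponentially many triangulations with $n$ simplices? This problem was studied by Ambj\o rn, Durhuus and J\'onsson~\cite{ADJ,DJ}, for whom it decides the convergence of a partition function of discrete quantum gravity, and it is now usually called Gromov's question~\cite{Gromov}. Tutte's enumeration~\cite{Tutte} settles the case $d=2$. In higher dimension, exponential bounds are known for locally constructible triangulations~\cite{DJ,BZ}, for the larger $2$-LC class~\cite{BP}, and under geometric assumptions~\cite{AB}.

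When the topology is allowed to vary the growth is factorial, and one wants to know its exponent. Following Rivasseau~\cite{Riv}, Chapuy and Perarnau~\cite{CP} studied this problem for \emph{coloured} triangulations, in which the vertices receive $d+1$ colours and no simplex repeats a colour. They found the exponent in dimension three. As $d$ grows, their lower bound tends to zero and their upper bound tends to infinity. They conjectured that the true exponent tends to zero.

This paper is about that conjecture. Its difficulty turns out to depend on whether two faces are allowed to have the same set of vertices. If they are not, we prove it and determine the exponent up to a factor $O(d)$. If they are, we show that it is equivalent to a weak form of Gromov's question, and that it forces the lower bound of~\cite{CP} to be exact in every dimension.

\subsection{Main results}

Manifolds are closed topological manifolds, and triangulations are not assumed to be piecewise linear (PL). The dimension $d\ge3$ is fixed and $n$ is even. As in~\cite{CP}, we write $f\preceq g$ if $f(n)\le K^ng(n)$ for some constant $K$ and all large $n$, and $f\asymp g$ if $f\preceq g\preceq f$. The \emph{exponent} of a sequence $A(n)$ that counts triangulations with $n$ labelled $d$-simplices is
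\[
\limsup_{n\to\infty}\frac{\log (A(n)/n!)}{n\log n}.
\]
Let $M_d(n)$ count the coloured triangulations of orientable $d$-manifolds, and let $\alpha_d$ be its exponent. It is proved in~\cite{CP} that $M_d(n)/n!\succeq n^{n/2d}$, that $\alpha_3=\frac16$, that $\alpha_4\le\frac13$, and that
\[
\frac1{2d}\le\alpha_d\le\frac16+\frac{3(d-3)}{20}\qquad\text{for } d\ge5 .
\]
Let $\alpha_d^{\s}$ be the exponent of those triangulations that are simplicial complexes. They are also known as \emph{balanced} simplicial manifolds.

\begin{thm}[Simplicial triangulations]\label{thm:simplicial}
For all $d\ge3$,
\[
\frac15\cdot 2^{-d}\;\le\;\alpha_d^{\s}\;\le\;\frac32\,(d+1)\cdot2^{-d}.
\]
\end{thm}

Our second result compares manifolds with spheres. Let $\tau_d$ be the exponent of coloured triangulations of the $d$-sphere, and $\tau_d^{\s}$ the exponent of the simplicial ones.

\begin{thm}[Arbitrary triangulations]\label{thm:general}
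For all $d\ge3$,
\[
\max\Big(\frac1{2d},\,\tau_d\Big)\;\le\;\alpha_d\;\le\;\max\Big(\frac1{2d},\,2\tau_{d+1}\Big).
\]
If the $(d+1)$-sphere has at most exponentially many triangulations, then $M_d(n)/n!\asymp n^{n/2d}$.
\end{thm}

\begin{cor}\label{cor:equiv}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\alpha_d\to0$ as $d\to\infty$;
\item[(ii)] $\alpha_d=\frac1{2d}$ for all $d\ge3$;
\item[(iii)] for all $d\geq 3$, at most $n^{o(n)}$ non-isomorphic simplicial complexes with $n$ $d$-simplices are homeomorphic to the $d$-sphere;
\item[(iv)] $\tau_d^{\s}=o(2^{-d})$ as $d\to\infty$.
\end{itemize}
\end{cor}

We do not decide these statements, and we obtain no unconditional improvement of the bounds on $\alpha_d$ itself. Theorem~\ref{thm:simplicial} gives $\tau^{\s}_d=O(d\,2^{-d})$, to be compared with~(iv).

\subsection{Additional results, related work and comments}

The upper bound in Theorem~\ref{thm:general} only requires a count of the possible vertex links, which are homology spheres of dimension $d-1$; see Theorem~\ref{thm:links}. For PL $5$-manifolds one can go down one more dimension, to the problem considered in~\cite{DJ}.

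\begin{prop}\label{prop:five}
If the $3$-sphere has at most exponentially many triangulations, then the number of coloured PL triangulations of orientable $5$-manifolds with $n$ labelled simplices is $\asymp n!\,n^{n/10}$.
\end{prop}

Other reformulations of Gromov's question have appeared recently. Adiprasito, Lackenby, Souto and Yashfe~\cite{ALSY} relate the number of homology spheres to the number of cubic graphs whose homology is generated by short cycles, and reduce this problem to dimension three. Durhuus and Pavelka~\cite{DP} relate the number of $3$-spheres to the number of special spines of the ball.

The upper bound in Theorem~\ref{thm:simplicial} rebuilds a triangulation one simplex at a time, in the spirit of~\cite{DJ}. In a simplicial complex, two neighbours of a simplex determine all its vertices. We choose the order at random so that all but an exponentially small fraction of the simplices have two earlier neighbours that are cheap to locate. Counting the in-degrees of acyclic orientations is a classical tool for simple polytopes~\cite{Kalai}, and we also use Nikulin's estimate~\cite{Nikulin} for the average size of $2$-faces. The lower bound is built from the cross-polytopes and balanced handles of Klee and Novik~\cite{KN}. The proof of Theorem~\ref{thm:general} extends the gluing argument used in~\cite{CP} for $d=3$, and combines it with the dipole moves of Ferri and Gagliardi~\cite{FG}.

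\section{Colourful graphs and triangulations}

\subsection{Definitions}

\begin{definition}
A \emph{$k$-colourful graph} is a bipartite multigraph whose edges are partitioned into $k$ perfect matchings, one for each colour in $[1..k]$. We call its vertices \emph{nodes}, and its two sides white and black. The neighbour of a node $v$ along colour $c$ is denoted by $s_cv$.
\end{definition}

Such a graph $G$ defines a complex $X(G)$ of dimension $k-1$. Each node gives a simplex with one vertex of each colour. Each edge of colour $c$ glues the two faces opposite to the vertices of colour $c$, respecting colours. Thus $M_d(n)$ is the number of $(d+1)$-colourful graphs on $[1..n]$ for which $X(G)$ is a manifold.

Isomorphisms preserve edge colours. An automorphism of a connected colourful graph is determined by the image of one node, so such a graph has between $(n-1)!$ and $n!$ labellings.

For a set $I$ of colours, $G_I$ is the spanning subgraph formed by the edges with colours in $I$. Its components are the \emph{$I$-residues}, and $\kappa_I$ is their number. We write $\hat c$ for the set of all colours other than $c$, and $\widehat{ij}$ for the set of all colours other than $i$ and $j$. For a proper subset $I$, the $I$-residues $R$ correspond to the faces of $X(G)$ coloured by the complement of $I$, and $X(R)$ is the link of the corresponding face. Residues with two colours are called \emph{cycles}.

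Let $\lambda_c(v)$ be the vertex of colour $c$ of the simplex $v$. We call $\lambda(v)=(\lambda_1(v),\dots,\lambda_k(v))$ the \emph{word} of $v$. If $X(G)$ is a simplicial complex then, for every proper subset $I$,
\begin{equation}\label{eq:S}
v\text{ and }w\text{ lie in the same $I$-residue}\iff \lambda_c(v)=\lambda_c(w)\text{ for all }c\notin I.
\end{equation}
In this case distinct nodes have distinct words, and two nodes are joined by colour $c$ exactly when their words differ in position $c$ only. So the set of words determines $G$ up to isomorphism, and every cycle has length at least four.

\subsection{Homology and residues}

\begin{definition}
A colourful graph is \emph{spherical} if, for every set $I$ of at least two colours (the full set included) and every $I$-residue $R$, the complex $X(R)$ has the integral homology of $S^{|I|-1}$.
\end{definition}

We use three standard facts. The first follows from the local homology of a manifold, the second from the classification of surfaces, and for the third see~\cite{Stanley}.

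\begin{prop}\label{prop:facts}
\begin{itemize}
\item[(a)] If $X(G)$ is a manifold, then $G_{\hat c}$ is spherical for every colour $c$.
\item[(b)] A connected spherical $3$-colourful graph has a plane embedding whose faces are its cycles.
\item[(c)] For a connected spherical $k$-colourful graph there are integers $h_0,\dots,h_k$, with $h_0=1$ and $h_j=h_{k-j}\ge0$, such that for each $m\in[0..k]$ the total number of residues with $m$ colours is $\sum_j\binom{k-j}{m}h_j$.
\end{itemize}
\end{prop}

\subsection{Dipoles and suspensions}

Let $H$ be a $k$-colourful graph with $k\ge3$. In this paper a \emph{dipole} of colour $c$ is an edge $vw$ of colour $c$ whose ends lie in different $\hat c$-residues. To \emph{cancel} it, delete $v$ and $w$, and join $s_iv$ to $s_iw$ by an edge of colour $i$ for each $i\ne c$. The result $H'$ is again $k$-colourful. This move preserves PL spheres~\cite{FG}. We need the homological version.

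\begin{lemma}\label{lemma:cancel}
If $H$ is spherical, so is $H'$. For $|I|\ge2$, the cancellation leaves $\kappa_I$ unchanged if $c\in I$, and decreases it by one otherwise.
\end{lemma}

\begin{proof}
A residue stays connected when a node is deleted, because two neighbours of that node are joined by the rest of a cycle. So deleting one simplex does not split any of its faces.

If $c\notin I$, the nodes $v$ and $w$ lie in different $I$-residues $R_1$ and $R_2$. These are replaced by a single residue, whose complex is the connected sum $X(R_1)\#X(R_2)$. The fundamental class of $X(R_1)$ has coefficient $\pm1$ on each top simplex, so removing an open top simplex leaves an acyclic complex, and likewise for $R_2$. By Mayer--Vietoris the connected sum has the homology of a sphere.

If $c\in I$, then $X(H_I)$ is obtained from the cones over the complexes of the $(I\setminus\{c\})$-residues by gluing their bases along the edges of colour $c$. Let $B$ be the union of the two cones containing $v$ and $w$, glued along the edge $vw$ only. It is contractible, and it contains the connected sum $L$ of the two bases. The remaining gluings touch $B$ only in $L$, and $X(H'_I)$ is obtained by the same gluings with the cone over $L$ in place of $B$. Two contractible complexes containing $L$ are homotopy equivalent relative to $L$. Hence $X(H_I)$ and $X(H'_I)$ are homotopy equivalent.
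\end{proof}

Let $H^+$ be obtained from $H$ by adding an edge of colour $k+1$ parallel to each edge of colour $k$. This well-known operation raises the dimension without adding nodes.

\begin{lemma}\label{lemma:suspension}
Let $H$ be a connected $k$-colourful graph, $k\geq 3$. Then $X(H^+)$ is homeomorphic to the suspension of $X(H)$. If $H$ is spherical, then $X(H^{++})$ is homeomorphic to $S^{k+1}$.
\end{lemma}

\begin{proof}
Let $x,y$ be the suspension points. Write a top simplex of $X(H)$ as a join $u*F$, where $u$ has colour $k$. Its suspension is the join of $F$ with the path $xuy$. Regard this path as a single edge, and give $x$ and $y$ the colours $k$ and $k+1$. We obtain one $k$-simplex for each node. Its faces $x*F$ and $y*F$ are both shared with the neighbour along colour $k$, and the other gluings are those of $H$. This is $X(H^+)$.

The second statement is clear for $k=3$. For $k\ge4$, the barycentric subdivision of $X(H)$ is a polyhedral homology manifold. Its double suspension is a polyhedral homology manifold of dimension at least five with simply connected vertex links. By the theorem of Cannon and Edwards~\cite{Cannon,Edwards}, such a complex is a topological manifold. It is simply connected and has the homology of a sphere, so it is a sphere by the generalized Poincar\'e theorem~\cite{Newman}.
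\end{proof}

\section{Upper bounds}

\subsection{Main lemmas and proof of the upper bound in Theorem~\ref{thm:simplicial}}

Put $D=d+1$ and $L=8D^22^D$. Throughout this subsection, $G$ is a $D$-colourful graph with $n$ nodes such that $X(G)$ is both a manifold and a simplicial complex.

A cycle is \emph{short} if it has at most $L$ nodes, and \emph{long} otherwise. Let $\ell(v)$ be the number of long cycles through $v$. We call $v$ \emph{exceptional} if, for some three colours, the three corresponding cycles through $v$ are all long.

\begin{lemma}\label{lemma:long}
At most $D^3n/L$ nodes are exceptional, and $\displaystyle\sum_v\ell(v)\le\Big(\frac{3D}4+\frac{2D^2}L\Big)n$.
\end{lemma}

\begin{proof}
Fix three colours. They form $q\le 3n/L$ long cycles. Let $p$ be the number of nodes that lie on three of these. By Proposition~\ref{prop:facts}(a) and~(b), the incidence graph between these $p$ nodes and these $q$ cycles is planar. It is also simple and bipartite, so $3p\le2(p+q)$, and $p\le6n/L$. Summing over the $\binom D3$ triples gives the first bound.

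For the second, consider a residue with $d$ colours and $p$ nodes. In Proposition~\ref{prop:facts}(c), the numbers $h_j/p$ form a probability distribution with mean $d/2$. By convexity, the residue contains at least $p\binom{d/2}2=pd(d-2)/8$ cycles. Each cycle of $G$ lies in $d-1$ residues with $d$ colours. Writing $N=\binom D2$, the number of cycles of $G$ is therefore at least
\[
\frac{Dn}{d-1}\cdot\frac{d(d-2)}8=\frac{Nn}4\Big(1-\frac1{d-1}\Big).
\]
On the other hand the cycles have total length $Nn$, and each has length at least four. So there are at most $\frac14\big(Nn-\sum_v\ell(v)\big)$ short cycles and at most $Nn/L$ long ones. Comparing the two estimates gives
\[
\sum_v\ell(v)\le\frac{Nn}{d-1}+\frac{4Nn}L .
\]
We conclude since $N/(d-1)\le3D/4$ for $d\geq 3$, and $4N\le2D^2$.
\end{proof}

Name the vertices of each colour by distinct integers in $[1..n]$, so that words belong to $[1..n]^D$. Given signs $\varepsilon\in\{-1,1\}^D$, define the \emph{height} of $v$ as $\sum_c\varepsilon_c\lambda_c(v)$. A colour $c$ is a \emph{descent} of $v$ if $s_cv$ is lower than $v$. The \emph{price} of $v$ is
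\begin{itemize}
\item $D$, if $v$ has no descent;
\item $0$, if $v$ has two descents $i,j$ such that the $\{i,j\}$-cycle through $v$ is short;
\item $1$, in all other cases.
\end{itemize}

\begin{lemma}\label{lemma:price}
For some $\varepsilon$, the sum of the prices is at most $3D\,2^{-D}n$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ uniformly at random. The words of $v$ and $s_cv$ differ exactly in position $c$, so $c$ is a descent of $v$ for exactly one of the two values of $\varepsilon_c$. Hence the set of descents of each node is uniformly distributed among the $2^D$ sets of colours.

If $v$ is not exceptional and has at least three descents, its price is zero. Its expected price is therefore $2^{-D}(D+D+\ell(v))$, where the three terms account for zero, one and two descents. For an exceptional node the expectation exceeds this quantity by at most one. By Lemma~\ref{lemma:long} and the choice of $L$, the expected sum is at most
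\[
2^{-D}\Big(2D+\frac{3D}4+\frac{2D^2}L\Big)n+\frac{D^3}Ln\le3D\,2^{-D}n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:encoding}
There is a constant $K=K(d)$ such that, for each $P\geq 0$, the graphs $G$ that admit names and signs of total price at most $P$ fall into at most $K^nn^{P}$ isomorphism classes.
\end{lemma}

\begin{proof}
We encode the set of words. Number the nodes of each short cycle injectively by elements of $[1..L]$. Each node $v$ with a descent places \emph{tags} on lower nodes, as follows.
\begin{itemize}
\item If $v$ has price $1$, it chooses a descent $c$ and places the tag $c$ on $s_cv$.
\item If $v$ has price $0$, it chooses two descents $i,j$ whose cycle is short. Let $a$ be the number of $v$ on this cycle. It places the tag $(i,j,a)$ on $s_iv$ and the tag $(j,i,a)$ on $s_jv$.
\end{itemize}
The set of tags received by a node takes boundedly many values.

The decoder maintains a list of words, and reads from two tapes. The first tape begins with the number of nodes without descents. After that, it supplies the set of tags of each node at the moment when its word is listed. The second tape holds integers in $[1..n]$.

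The decoder first reads from the second tape the words of the nodes without descents. It then repeats the following two operations for as long as it can, choosing among the possibilities by a fixed rule and using each tag once.

\smallskip
\emph{Operation 1.} A listed node $u$ carries a tag $c$. The decoder reads $\lambda_c(s_cu)$ from the second tape, and lists the word of $s_cu$.

\smallskip
\emph{Operation 2.} Listed nodes $u$ and $w$ carry tags $(i,j,a)$ and $(j,i,a)$, and their words agree outside $\{i,j\}$. By~\eqref{eq:S} they lie on the same $\{i,j\}$-cycle. So both tags were placed by the node $v$ numbered $a$ on this cycle, and $u=s_iv$, $w=s_jv$. The decoder lists $\lambda(v)$, which is $\lambda(u)$ with its $i$-th letter replaced by $\lambda_i(w)$. The second tape is not read.

\smallskip
No node is listed twice. Every node is eventually listed, since a lowest unlisted node has placed all its tags on listed nodes, and these tags allow an operation. The decoder therefore recovers the set of words, and with it $G$. There are at most $K^n$ possibilities for the first tape. The number of integers read from the second tape is the total price, so after padding there are at most $n^P$ possibilities for it.
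\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:simplicial}]
Apply Lemmas~\ref{lemma:price} and~\ref{lemma:encoding} with $P=3D\,2^{-D}n=\frac32(d+1)2^{-d}n$. Each isomorphism class has at most $n!$ labellings.
\end{proof}

\begin{rem}
If $X(G)$ has at most $V$ vertices of each colour, the names can be taken in $[1..V]$, and the bound becomes $K^nV^P$. If we assume only that $X(G)$ is simplicial and that its residues with three colours are spherical, the estimate $\ell(v)\le\binom D2$ still gives an exponent $O(d^22^{-d})$. Without the word ``simplicial'', that class has exponent at least $\frac16$ in every dimension~\cite{CP}.
\end{rem}

\subsection{Gluing two links and proof of the upper bound in Theorem~\ref{thm:general}}

For a colourful graph $H$ with $\kappa$ components, put
\[
\eta(H)=\sum_c\big(\kappa_{\hat c}(H)-\kappa\big).
\]
A connected graph is \emph{contracted} if $\eta(H)=0$. The next lemma shows that dipoles carry only an exponential amount of information.

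\begin{lemma}\label{lemma:contract}
Let $k\ge3$. Each connected spherical $k$-colourful graph $H$ with $p$ nodes can be reduced by dipole cancellations to a contracted graph with $p-2\eta(H)$ nodes. This can be done so that, up to isomorphism, each contracted graph arises from at most $4^{k^2p}$ graphs with $p$ nodes.
\end{lemma}

\begin{proof}
Fix a colour $c$. Choose a set $F$ of edges of colour $c$ that forms a spanning tree on the $\hat c$-residues, and cancel these edges one after another. Each is still a dipole when its turn comes. By Lemma~\ref{lemma:cancel}, the resulting graph $H'$ is connected and spherical, it has $\kappa_{\hat c}=1$, and the other numbers $\kappa_{\hat\imath}$ are unchanged. Treating the $k$ colours in turn gives the first statement. It remains to show that, for one colour, at most $4^{kp}$ graphs $H$ with at most $p$ nodes lead to a given $H'$.

When $vw$ is cancelled, view the new edge of colour $i$ as the concatenation of the old edges of colour $i$ at $v$ and at $w$. Put a \emph{mark} at the junction, and keep the earlier marks. In the end there are $|F|$ marks on the edges of each colour $i\ne c$. The number of edges of colour $i$ in $H'$, plus $|F|$, is at most $p/2$. So there are at most $2^p$ ways to distribute the marks of each colour.

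Cutting $H'$ at the marks restores the edges of $H$ whose colour is not $c$. At each mark, bipartiteness tells which loose end belongs to the white deleted node and which to the black one. Hence $H$ is determined once we know which marks come from the same dipole.

Fix $i_0\ne c$, and let $i\notin\{c,i_0\}$. Pair the two marks of colours $i_0$ and $i$ that come from the same dipole. We claim that paired marks lie on the same $\{i_0,i\}$-cycle, and that the pairs on a cycle do not cross. Indeed, a cancellation opens two \emph{different} such cycles, one at $v$ and one at $w$, and joins the two resulting paths at the two new marks. This preserves the claim. A non-crossing pairing is described by a parenthesis word, so there are at most $2^{2|F|}\le2^p$ pairings for each $i$. The total is at most $4^{kp}$.
\end{proof}

\begin{thm}\label{thm:links}
Let $d\ge3$ and $\sigma\ge0$. Let $\cC$ be a class of connected spherical $d$-colourful graphs that is closed under isomorphisms, permutations of the colours and dipole cancellations. Suppose that, for some $K$ and all $q$, its contracted members with $q$ nodes fall into at most $K^qq^{\sigma q}$ isomorphism classes. Let $A(n)$ count the $(d+1)$-colourful graphs on $[1..n]$ whose residues with $d$ colours all belong to $\cC$. Then
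\[
\frac1{n!}A(n)\preceq n^{\max\left(\frac1{2d},\,2\sigma\right)n}.
\]
\end{thm}

\begin{proof}
Let $\cU(\kappa,\eta)$ be the set of $d$-colourful graphs $H$ on $[1..n]$ that have $\kappa$ components, all in $\cC$, and satisfy $\eta(H)=\eta$. By Lemma~\ref{lemma:contract}, it is empty unless $0\le\eta\le n/2$.

\smallskip
\emph{Step 1: counting links.} A member of $\cU(\kappa,\eta)$ with an ordering of its components is described by a sequence of $\kappa$ isomorphism classes and one of at most $n!$ labellings. There are at most $4^n$ choices for the orders of the components before and after contraction. The contracted components have $n-2\eta$ nodes in total. Lemma~\ref{lemma:contract} and the hypothesis give, for some constant $K_1$,
\begin{equation}\label{eq:U}
|\cU(\kappa,\eta)|\le K_1^n\,\frac{n!}{\kappa!}\,n^{\sigma(n-2\eta)}.
\end{equation}

\emph{Step 2: prescribing all colours but one.} Let $C$ be a $(d-1)$-colourful graph on $[1..n]$ with $a$ components. An automorphism of $C$ is determined by a permutation of the components and the image of one node in each. The product of their orders is at most $2^n$, so $C$ has at most $2^na!$ automorphisms, and at least $n!/(2^na!)$ distinct relabellings.

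All these relabellings have the same number of extensions, by one more colour, to a member of $\cU(\kappa,\eta)$. This number is zero if $\kappa>a$. Otherwise, by~\eqref{eq:U}, it is at most
\begin{equation}\label{eq:extend}
(2K_1)^n\,\frac{a!}{\kappa!}\,n^{\sigma(n-2\eta)}\le(2K_1)^n\,n^{\,a-\kappa+\sigma(n-2\eta)}.
\end{equation}

\emph{Step 3: choosing two colours.} Let $G$ be counted by $A(n)$. Put
\[
\eta_j=\eta(G_{\hat\jmath})=\sum_{i\ne j}\big(\kappa_{\widehat{ij}}-\kappa_{\hat\jmath}\big),
\]
and let $\bar\eta\in[0,n/2]$ be the average of $\eta_1,\dots,\eta_{d+1}$. The average of
\[
\Phi(i,j)=\kappa_{\widehat{ij}}-\kappa_{\hat\jmath}+\sigma(n-2\eta_i)+\sigma(n-2\eta_j)
\]
over ordered pairs of distinct colours is $\bar\eta/d+2\sigma(n-2\bar\eta)$. This is an affine function of $\bar\eta$, equal to $2\sigma n$ at $0$ and to $n/2d$ at $n/2$. So some pair satisfies $\Phi(i,j)\le\max(\frac1{2d},2\sigma)\,n$.

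There are polynomially many choices for such a pair and for the values of $\eta_i$, $\eta_j$, $\kappa_{\hat\imath}$, $\kappa_{\hat\jmath}$ and $\kappa_{\widehat{ij}}$. Given these, we choose $G_{\hat\imath}$, using~\eqref{eq:U}. This fixes $C=G_{\widehat{ij}}$, and we choose its extension $G_{\hat\jmath}$, using~\eqref{eq:extend}. The two graphs determine $G$, and there are at most $(2K_1^2)^n\,n!\,n^{\Phi(i,j)}$ choices.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:general}]
Let $\cC$ consist of all connected spherical $d$-colourful graphs. It is closed under cancellation by Lemma~\ref{lemma:cancel}, and $M_d(n)\le A(n)$ by Proposition~\ref{prop:facts}(a). By Lemma~\ref{lemma:suspension}, the map $H\mapsto H^{++}$ sends $\cC$ injectively to coloured triangulations of $S^{d+1}$, and it preserves the number of nodes. So Theorem~\ref{thm:links} applies with every $\sigma>\tau_{d+1}$. If $S^{d+1}$ has at most exponentially many triangulations, it applies with $\sigma=0$.
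\end{proof}

\section{Lower bounds}

The lower bounds in Theorem~\ref{thm:general} need no new argument: $M_d(n)/n!\succeq n^{n/2d}$ is proved in~\cite{CP}, and spheres are orientable manifolds. The graphs used in~\cite{CP} have multiple edges, so Theorem~\ref{thm:simplicial} requires another construction.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:simplicial}]
Let $r=2^d$. The boundary of the $(d+1)$-dimensional cross-polytope is a coloured simplicial $d$-sphere with $r$ white and $r$ black top simplices. At each white simplex, take the connected sum with a new copy of this sphere, respecting colours. In the new copy, the simplex opposite to the one used for the sum consists of new vertices; we call it a \emph{port}. The result is a coloured simplicial PL sphere with $r+r(2r-1)=2r^2$ top simplices. Its $r$ ports are pairwise disjoint and lie on the same side of the bipartition. Number them from $1$ to $r$ and remove their interiors. Call the remaining complex $Z$; it has $r(2r-1)$ top simplices and a connected dual graph.

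Take $m>r$ left copies and $m$ right copies of $Z$. Let $\pi_1,\dots,\pi_r$ be permutations of $[1..m]$, no two of which agree at any point. For all $a$ and $x$, glue the boundary of port $a$ in the left copy $x$ to the boundary of port $a$ in the right copy $\pi_a(x)$, respecting colours. This gives a closed PL manifold with $n=2mr(2r-1)$ top simplices. Exchanging black and white in the right copies shows that its dual graph is bipartite.

The manifold is a simplicial complex. Indeed each copy of $Z$ is embedded in it, and two copies share the vertices of at most one port. Two faces from different copies with the same vertices are thus proper faces of that port, and they have been identified.

Let $\pi_1$ be the identity and $\pi_2$ a fixed $m$-cycle, so that the manifold is connected. By a theorem of M.~Hall~\cite{Hall}, a $k\times m$ Latin rectangle with $k<m$ can be extended by one row in at least $(m-k)!$ ways. So there are at least $((m-r)!)^{r-2}$ choices for $\pi_3,\dots,\pi_r$.

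Decorate each node with its side, left or right, and its position in $Z$. A graph has at most $(4r^2)^n$ decorations. Given the decorated graph and the left copy numbered $1$, the permutations $\pi_1$ and $\pi_2$ determine the numbers of all the copies, and hence the other permutations. So each isomorphism class arises at most $m(4r^2)^n$ times. Since each class has at least $(n-1)!$ labellings, letting $m\to\infty$ gives
\[
\alpha_d^{\s}\ge\frac{r-2}{2r(2r-1)}\ge\frac1{5r},
\]
where the last inequality holds because $r\ge8$.
\end{proof}

\section{Remaining proofs}

The barycentric subdivision of a triangulation, whether coloured or simplicial, is both coloured and simplicial. It has $(d+1)!$ times as many top simplices, and it determines the original triangulation up to at most exponentially many choices (see~\cite[Section~2]{Riv}). So a bound $K^n$, or $n^{o(n)}$, on the number of $d$-spheres holds simultaneously for coloured, for simplicial, and for coloured simplicial triangulations.

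\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
By the above, (iii) says that $\tau_d=0$ for all $d$, or equivalently that $\tau_d^{\s}=0$ for all $d$. Hence (iii) implies (iv), and it implies (ii) by Theorem~\ref{thm:general}. Clearly (ii) implies (i).

The map $H\mapsto H^+$ of Lemma~\ref{lemma:suspension} shows that $\tau_d\le\tau_{d+1}$. Thus $0\le\tau_d\le\tau_e\le\alpha_e$ for all $e\ge d$, and (i) implies (iii).

Finally, the join of a coloured simplicial $d$-sphere with two vertices of a new colour is a coloured simplicial $(d+1)$-sphere. It has twice as many top simplices, and it determines the original sphere. So $\tau^{\s}_{d+1}\ge\tau^{\s}_d/2$. The sequence $2^d\tau_d^{\s}$ is therefore nonnegative and nondecreasing, and (iv) implies (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
The manifolds constructed in~\cite{CP} are PL, which gives the lower bound. For the upper bound, let $\cC$ be the class of $5$-colourful graphs that represent the standard PL $4$-sphere. It is closed under cancellation~\cite{FG}.

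Let $H\in\cC$ be contracted, with $q$ nodes. Proposition~\ref{prop:facts}(c) with $m=4$ gives $h_1=0$, and with $m=0$ it then gives $q=2+2h_2$. With $m=3$, it shows that the ten triples of colours have $10+h_2$ residues in total. So $\kappa_{\widehat{ij}}\le q/20+1$ for some colours $i\neq j$.

The graph $H$ is determined by the isomorphism classes of $H_{\hat\imath}$ and $H_{\hat\jmath}$, together with an isomorphism between their subgraphs with colours $\widehat{ij}$. Both graphs represent the $3$-sphere, so by hypothesis there are exponentially many choices for them. As in Step~2 of the proof of Theorem~\ref{thm:links}, there are at most $2^q\kappa_{\widehat{ij}}!$ isomorphisms. Hence Theorem~\ref{thm:links} applies with $d=5$ and $\sigma=\frac1{20}$, and it gives the exponent $\frac1{10}$.
\end{proof}

\end{document}
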